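\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\title[The index theorem by transgression]{The Index Theorem for Quantized Endomorphism Bundles by Transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, oriented by $\omega^n$. To quantize $M$ in the sense of \cite{BFFLS} is to give an associative deformation of the algebra $C^\infty(M)$ which locally looks like the Weyl product
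\begin{equation}\label{weyl}
f*g=\sum_{k\ge0}\frac{(\nu/2)^k}{k!}\,\pi^{i_1j_1}\cdots\pi^{i_kj_k}\,
\partial_{i_1}\cdots\partial_{i_k}f\cdot\partial_{j_1}\cdots\partial_{j_k}g .
\end{equation}
Here $\nu=i\hbar$, we write $\omega=\frac12\omega_{ij}dx^idx^j$ in Darboux coordinates, and $\pi^{ij}\omega_{kj}=\delta^i_k$. Fedosov \cite{Fe1} obtained such deformations from flat connections in a bundle of Weyl algebras.

Aastrup \cite{Aa} studied the following version with coefficients. Let $E$ be a complex vector bundle of rank $N$, put $\cE=\End(E)$, and let $\tr$ be the trace on $\cE$ with $\tr 1=1$. A \emph{deformation quantization} of $\cE$ is an algebra $A=(\Gamma(\cE)[[\hbar]],*)$, with an $\hbar$-linear bidifferential product deforming that of $\cE$, such that $M$ is covered by charts. A \emph{chart} over $U\subset M$ consists of Darboux coordinates, a trivialization of the algebra bundle $\cE|_U$, and a series of differential operators $\phi=1+\hbar\phi_1+\cdots$ carrying $*$ to the Weyl product of matrices.

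Such an algebra has a characteristic class $\theta\in\omega/i\hbar+H^2(M,\C[[\hbar]])$, recalled in Section \ref{fed}. Its ideal $A_c$ of compactly supported elements has a canonical trace, given on elements supported in a chart by
\begin{equation}\label{Tr}
\Tr(a)=\frac1{n!(i\hbar)^n}\int_U\tr\phi(a)\,\omega^n .
\end{equation}

Index theory asks for the values of $\Tr$ on periodic cyclic cycles. Put $\bar A=A/\C1$ and $CC^{per}(A)=\prod_kA\otimes\bar A^{\otimes k}$, with tensor products over $\C$. The differential is $b+B$, where
\begin{align*}
b(a_0\otimes\cdots\otimes a_k)&=\sum_{j=0}^{k-1}(-1)^ja_0\otimes\cdots\otimes a_j*a_{j+1}\otimes\cdots\otimes a_k\\
&\qquad+(-1)^ka_k*a_0\otimes a_1\otimes\cdots\otimes a_{k-1},\\
B(a_0\otimes\cdots\otimes a_k)&=\sum_{j=0}^k(-1)^{jk}\,1\otimes a_j\otimes\cdots\otimes a_k\otimes a_0\otimes\cdots\otimes a_{j-1}.
\end{align*}
Let $CC^{per}(A_c)$ be the subcomplex in which every component is a sum of tensors having a factor in $A_c$. It receives the usual complex of the nonunital algebra $A_c$. We evaluate $\Tr$ on a chain by applying it to the component with $k=0$.

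Choose a symplectic connection on $TM$, with curvature $R$, and a connection on the algebra bundle $\cE$, with curvature $\ad R_E$, where $\tr R_E=0$. Both are denoted by $\nabla$. Write $\tilde a$ for $a$ mod $\hbar$, and put
\begin{gather*}
\hat A={\det}^{1/2}\frac{R/2}{\sinh(R/2)},\\
\ch(\nabla)(\tilde a_0\otimes\cdots\otimes\tilde a_k)=\int_{\Delta_k}\tr\bigl(\tilde a_0e^{-t_0R_E}\nabla\tilde a_1\,e^{-t_1R_E}\cdots\nabla\tilde a_k\,e^{-t_kR_E}\bigr)\,dt ,
\end{gather*}
where $\Delta_k=\{t_j\ge0,\ \sum t_j=1\}$ and $dt=dt_1\cdots dt_k$. The algebraic index theorem expresses $\Tr$ through these forms. It is due to Fedosov \cite{Fe2} for idempotents, to Nest and Tsygan \cite{NT1} for cycles with $N=1$, and to Aastrup \cite{Aa} in the present setting.

The proofs in \cite{NT1}, \cite{BNT} and \cite{Aa} use operations on the periodic complex and computations in Lie algebra cohomology. A second group of proofs, \cite{FFS}, \cite{CD}, \cite{PPT} and \cite{Wi}, starts from an explicit cocycle of the Weyl algebra, given by integrals over configuration spaces, and identifies its class in Lie algebra cohomology. The most direct proofs we know are those of \cite{GLL} and \cite{GLX}. They replace this identification by a differential equation in $\hbar$, coming in \cite{GLX} from the Gauss--Manin connection, and a one-loop Feynman diagram computation.

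\subsection{Contents of the Paper}
We prove the main theorem of \cite{Aa} without any of these tools, and at the level of chains.

\begin{mthm}\label{main}
Let $A$ be a deformation quantization of $\End(E)$ with characteristic class represented by the form $\theta$ of Section \ref{fed}. There is a $\C$-linear map $\beta:CC^{per}(A_c)\to\C((\hbar))$ such that
$$\Tr(a)-\int_M\hat A\,e^\theta\ch(\nabla)(\tilde a)=\beta\bigl((b+B)a\bigr)$$
for every chain $a$. In particular, for every cycle $a$,
$$\Tr(a)=\int_M\hat A\,e^\theta\ch(\nabla)(\tilde a).$$
\end{mthm}

In \cite{Aa} the last integral carries a factor $(-1)^n$, which amounts to orienting it by $(-\omega)^n$. With the same orientation on both sides there is no sign, as one sees by taking $a=1$ on a flat torus.

The idea is as follows. Integration over the fibre variable $y$ ought to be a trace on the Weyl bundle, but it diverges on formal series. We add an odd copy $\psi$ of $y$ and its differential $v$, and we add the term $\omega(\psi,y)/\nu$ to the Fedosov connection. The curvature then contains $\ell=\omega(v,y)/\nu$, and the integral of $f(y,v)\,e^{-\ell}$ over $y$ and $v$ makes sense for every formal series $f$. The proof has three steps.
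\begin{enumerate}
\item This integral is a closed trace, because it vanishes on derivatives. The class $\hat A$ comes from one integration by parts (Section \ref{trace}).
\item The J.L.O. formula therefore turns any connection on the Weyl bundle, flat or not, into a chain map (Section \ref{char}).
\item The Fedosov connection gives $\Tr$, the linear connection gives the characteristic forms, and Stokes' formula compares the two (Section \ref{index}).
\end{enumerate}
Section \ref{fed} constructs the Fedosov connection from the charts. No result on deformation quantization or cyclic homology is assumed, not even that \eqref{Tr} is consistent. The classification of deformations in \cite{Aa} is not needed and is not reproved.

Several ideas are borrowed. The closest model for the plan is Perrot's computation of the Radul cocycle of pseudodifferential symbols \cite{Pe}, which compares two algebraic J.L.O. cocycles built from a trace defined by Gaussian contraction. Section \ref{fed} is a form of the standard material in \cite{Fe2}, \cite{NT2} and \cite{Aa}. Section \ref{char} is the usual computation of \cite{JLO}, \cite{GS} and \cite{Qu}; see \cite{Go} for curved algebras. The differential on $\psi$ and $v$ is of the kind used in \cite{MQ}, and Proposition \ref{ahat} is a relative of Mehler's formula. The reduction to a chart in Proposition \ref{flat} follows \cite{FFS} and \cite{GKN}, and rescaling $\hbar$ goes back to \cite{NT1}. A second copy of $y$ with an exponential kernel is used in \cite{SS} to derive the Hochschild cocycle of \cite{FFS}, and \cite{PPT} points out that its cyclic extension resembles a J.L.O. cocycle. Our contribution is the trace of Section \ref{trace}, which makes the J.L.O. formula apply literally, and the proof that results from it.

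\section{Fedosov Connections}\label{fed}

Let $W=\C[[y^1,\dots,y^{2n},\hbar]]$, with the product \eqref{weyl} in the variables $y$. Regarding $y$ as linear coordinates on $T_xM$, we get an algebra bundle $\W$ with fibres $W\otimes\cE_x$. From now on we omit the symbol $*$ and write the undeformed product with a dot. Commutators are graded. The product is homogeneous if $y^i$ has weight $1$ and $\hbar$ has weight $2$, and continuity refers to the weight filtration.

For a vector $u$ and for $S\in\mathfrak{sp}(2n)$ put
$$L(u)=\nu^{-1}\omega_{ij}u^iy^j,\qquad q(S)=(2\nu)^{-1}\omega_{ij}(Sy)^i\cdot y^j .$$
By \eqref{weyl},
\begin{equation}\label{comm}
[L(u),f]=-u^k\partial_{y^k}f,\qquad[q(S),f]=-(Sy)^k\cdot\partial_{y^k}f .
\end{equation}
If the components of $u$ are odd, then $L(u)^2=(2\nu)^{-1}\omega_{ij}u^iu^j$. By \eqref{comm}, the connection induced by $\nabla$ on $\W$ satisfies $\nabla^2=\ad(q(R)+R_E)$. The Bianchi identity gives $\nabla(q(R)+R_E)=0$.

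\begin{lemma}\label{inner}
Every continuous $\hbar$-linear derivation $\delta$ of $M_N(W)$ is $\ad u$ for a unique $u\in\hbar^{-1}M_N(W)$ with $\tr u|_{y=0}=0$. The element $u$ depends smoothly on $\delta$.
\end{lemma}

\begin{proof}
Let $e_{jk}$ be the matrix units. Subtracting $\ad\sum_j\delta(e_{j1})e_{1j}$, we may assume that $\delta$ kills $M_N(\C)$. It then preserves the commutant $W$. Write $\delta y^i=\pi^{ik}h_k$. Applying $\delta$ to $[y^i,y^j]=\nu\pi^{ij}$ shows that $h_kdy^k$ is closed. So $h_k=\partial_{y^k}h$ for some $h\in W$, and $\delta=\ad(-h/\nu)$. Finally subtract a scalar to normalize $u$. Uniqueness holds because the centre consists of scalars, and all the steps are smooth in $\delta$.
\end{proof}

Call a smooth family $g$ of continuous $\hbar$-linear automorphisms of the fibres of $\W$ \emph{unipotent} if $g-1$ raises the weight. Then $g=e^\delta$, where $\delta=\log g$ is a family of derivations raising the weight, and $e^{\lambda\delta}$ is unipotent for every smooth function $\lambda$.

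For a chart $\phi$ over $U$, let $\rho_\phi(a)\in\Gamma(U,\W)$ be the Taylor series in $y$ of $\phi(a)(x+y)$. This is a homomorphism, and it identifies the jets of $A$ at $x$ with $\W_x$.

\begin{lemma}\label{taylor}
There is a homomorphism $\rho:A\to\Gamma(M,\W)$ which over every chart has the form $g\rho_\phi$ with $g$ unipotent.
\end{lemma}

\begin{proof}
For two charts, $\phi'\phi^{-1}$ is a series of differential operators. Hence $\rho_{\phi'}=g\rho_\phi$ on the overlap, for a smooth family $g$ of continuous $\hbar$-linear automorphisms. Modulo $\hbar$, $g$ is a formal change of coordinates tangent to the identity of $T_xM$, combined with a change of trivialization equal to the identity at $x$. So $gy^i-y^i$ has weight $\ge2$, and $gm-m$ has weight $\ge1$ for $m\in\cE_x$. Therefore $g$ is unipotent.

Take a locally finite cover by charts $(U_j,\phi^j)$, $j\geq1$, and suppose that $\rho$ is defined over $U'=U_1\cup\dots\cup U_{j-1}$. Write $\rho_{\phi^j}=e^\delta\rho$ on $U'\cap U_j$, and let $\lambda,1-\lambda$ be a partition of unity on $U'\cup U_j$ subordinate to $U_j,U'$. Then $e^{\lambda\delta}\rho$ extends to $U'\cup U_j$, by $\rho$ off the support of $\lambda$ and by $\rho_{\phi^j}$ off the support of $1-\lambda$. This step changes nothing outside $U_j$, so the process stabilizes locally.
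\end{proof}

In what follows $X$ is $U$ or $U\times[0,1]$, with $U\subset M$ open, and $s$ is the coordinate on $[0,1]$. The bundles $TM$, $\cE$ and $\W$ are pulled back to $X$.

\begin{definition}
A \emph{triple} $(\rho,\nabla,\gamma)$ on $X$ consists of
\begin{itemize}
\item a unital homomorphism of $\C$-algebras $\rho:A\to\Gamma(X,\W)$, with $\rho(a)$ supported over the support of $a$;
\item a symplectic connection on $TM$ and an algebra connection on $\cE$, both over $X$ and both denoted by $\nabla$;
\item a form $\gamma\in\Omega^1(X,\hbar^{-1}\W)$.
\end{itemize}
We put $D=\nabla+\ad\gamma$ and $K=q(R)+R_E+\nabla\gamma+\gamma^2$, so that $D^2=\ad K$ and $DK=0$. The triple is \emph{flat} if $D\rho(A)=0$ and $K$ is a scalar form. In that case $dK=0$.
\end{definition}

A chart gives the triple $(\rho_\phi,d,L(dx))$. By \eqref{comm} it is flat, with $D_\phi=d-dx^k\partial_{y^k}$ and $K=\omega/\nu$.

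\begin{proposition}\label{exist}
Let $\rho$ be as in Lemma \ref{taylor}. For any $\nabla$ there is a flat triple $(\rho,\nabla,\gamma)$ on $M$ with the following property. For every chart $\phi$ over $U$ there is a flat triple on $U\times[0,1]$ which restricts to $(\rho_\phi,d,L(dx))$ at $s=0$ and to $(\rho,\nabla,\gamma)$ at $s=1$.
\end{proposition}

\begin{proof}
Over a chart write $\rho=g\rho_\phi$ and put $D=gD_\phi g^{-1}$. This is a connection by derivations, with $D^2=0$ and $D\rho(A)=0$. The last property determines $D$, since the values of $\rho(A)$ fill each fibre. So $D$ is defined globally. By Lemma \ref{inner}, $D=\nabla+\ad\gamma$ for a unique $\gamma$ with $\tr\gamma|_{y=0}=0$. Since $\ad K=D^2=0$, the form $K$ is scalar.

For the last statement write $g=e^\delta$. Repeat the construction on $U\times[0,1]$, with $e^{s\delta}$ in place of $g$ and $(1-s)d+s\nabla$ in place of $\nabla$. The uniqueness of $\gamma$ identifies the two ends.
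\end{proof}

We fix this flat triple on $M$ and denote its curvature $K$ by $\theta$. Thus $\theta$ is the curvature of the lifted Fedosov connection, which is how the characteristic class is defined in \cite{Aa}. The interpolation just used also joins any two choices of $(\rho,\nabla)$ by a flat triple on $M\times[0,1]$, so the class of $\theta$ does not depend on them.

\section{A Trace on the Extended Weyl Bundle}\label{trace}

Fix connections $\nabla$ over $X$. Let $\psi^i$ and $v^i$ be linear coordinates on two more copies of $TM$, with $\psi^i$ odd and $v^i$ even. We adjoin them to $\Omega(X,\W)$ as graded central variables. Let $\hat\cB$ be the algebra of formal power series in $v$ with coefficients in $\Omega(X,\Lambda[\psi]\otimes\W)[\hbar^{-1}]$. Let $\cB\subset\hat\cB$ be the subalgebra of series in which the order of the pole in $\hbar$ is bounded. Put
$$Q=L(\psi),\qquad\ell=L(v),\qquad\cB_t=\cB\cdot e^{-t\ell}\subset\hat\cB\quad(t\in\mathbb R).$$
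Note that $Q^2=(2\nu)^{-1}\omega_{ij}\psi^i\psi^j$ is central.

Let $J\subset\cB$ be the nilpotent ideal generated by the $\psi^i$ and the forms of positive degree. For even $H\in\ell+J$, the series $e^{-tH}$ converges $v$-adically in $\hat\cB$. So the usual identities for exponentials hold, including Duhamel's formula.

\begin{lemma}\label{prod}
We have $\cB_r\cB_t\subset\cB_{r+t}$, and $e^{-tH}\in\cB_t$ for even $H\in\ell+J$.
\end{lemma}

\begin{proof}
Insert the exponentials in \eqref{weyl} and use $\omega(v,v)=0$. This gives
\begin{equation}\label{shift}
(f\cdot e^{-r\ell})(g\cdot e^{-t\ell})=\bigl(f(y-tv/2)\,g(y+rv/2)\bigr)\cdot e^{-(r+t)\ell}.
\end{equation}
The second statement follows, because the Duhamel expansion of $e^{-tH}$ around $e^{-t\ell}$ is a finite sum.
\end{proof}

Let $\int d\psi$ extract the coefficient of $\psi^1\cdots\psi^{2n}$, normalized so that $\int d\psi\,e^{-Q^2}=1$.

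\begin{definition}
The map $\tau:\cB_1\to\Omega(X)((\hbar))$ is given by
$$\tau(f\cdot e^{-\ell})=\int d\psi\,\tr I(f),\qquad I(f)=\exp\bigl(\nu\pi^{ij}\partial_{v^i}\partial_{y^j}\bigr)f\,\big|_{y=v=0}.$$
\end{definition}

This is independent of the symplectic frame. Since $I$ turns each factor $v^i$ into a factor $\hbar$, the series converges, and $\tau$ is $(v,\hbar)$-adically continuous on elements $f$ with a given bound on the pole. In the products below, the pole of $f$ is bounded and its $v$-coefficients are polynomial in the time parameters, by \eqref{shift}. So $\tau$ commutes with integration and differentiation in these parameters.

We extend $\nabla$ to $\hat\cB$ and define odd derivations
$$\kappa=v^i\partial_{\psi^i}+(R\psi)^i\partial_{v^i},\qquad\nabla^+=\nabla+\kappa .$$
They preserve each $\cB_t$. The Bianchi identity gives $\nabla\kappa+\kappa\nabla=0$. On the coordinates $\psi$ and $v$, $\kappa^2$ acts as $R$ and $\nabla^2$ acts as $-R$. Hence
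\begin{equation}\label{plus}
(\nabla^+)^2=\ad(q(R)+R_E),\qquad\nabla^+(q(R)+R_E)=0,\qquad\nabla^+Q=\ell .
\end{equation}

\begin{proposition}\label{tau}
The map $\tau$ has the following properties.
\begin{enumerate}
\item[(i)] It vanishes on derivatives of elements of $\cB_1$ with respect to $y^i$, $v^i$ or $\psi^i$.
\item[(ii)] If $f\in\cB_t$ and $g\in\cB_{1-t}$, then $\tau(fg)=\tau(f\cdot g)$ and $\tau([f,g])=0$.
\item[(iii)] $\tau\nabla^+=d\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The case of $\psi^i$ is clear. From the definition of $I$,
$$I(v^if)=\nu\pi^{ij}I(\partial_{y^j}f),\qquad I(y^j\cdot f)=\nu\pi^{ij}I(\partial_{v^i}f).$$
These say that $I(\partial f-\partial\ell\cdot f)=0$ for $\partial=\partial_{y^j}$ and for $\partial=\partial_{v^i}$, which is the claim.

(ii) Each term of \eqref{weyl} with $k\ge1$ is a sum of expressions
$$\pi^{ij}\partial_{y^i}f'\cdot\partial_{y^j}g'=\partial_{y^i}\bigl(\pi^{ij}f'\cdot\partial_{y^j}g'\bigr),$$
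so $\tau$ kills it. The series converges $(v,\hbar)$-adically after $e^{-\ell}$ is factored out, as the computation of \eqref{shift} shows. Thus $\tau(fg)=\tau(f\cdot g)$. The right side is graded symmetric because $\tr$ is a trace.

(iii) Both $\ell$ and $\tau$ are invariant under changes of frame in $TM$ and $\cE$, so $\tau\nabla=d\tau$. Also $\kappa f=\partial_{\psi^i}(v^if)+\partial_{v^i}((R\psi)^if)$, so $\tau\kappa=0$ by (i).
\end{proof}

\begin{proposition}\label{ahat}
$\tau\bigl(e^{-\ell-q(R)-Q^2}\bigr)=\hat A$.
\end{proposition}

\begin{proof}
Put $S=tR$ and $H=\ell+q(S)$, and let
$$\mu(f)=\tau\bigl(fe^{-H}e^{-Q^2}\bigr),\qquad Z(t)=\mu(1).$$
Then $Z(0)=1$, and we want $Z(1)$. The entries of $S$ are central, and power series in $S$ are finite sums.

Let $z=v+Sy$. By \eqref{comm}, $[H,y]=-z$ and $[H,z]=-Sz$. Therefore
$$y(r):=e^{-rH}ye^{rH}=y+\frac{e^{rS}-1}{S}\,z .$$
Consider the matrices $G^{ij}=\mu(y^jy^i)$ and $C^{ij}=\mu(y^jz^i)$. The trace property gives $\mu(y^iy^j)=\mu(y^jy^i(1))$. As $[y^i,y^j]=\nu\pi^{ij}$, this reads
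$$\nu Z\pi=\frac{e^S-1}{S}\,C .$$
Next, $\tau$ kills $\partial_{v^k}(y^je^{-H}e^{-Q^2})$, and $\partial_{v^k}H=\nu^{-1}\omega_{ki}y^i$. By Duhamel's formula, $\int_0^1\mu(y^jy^i(r))\,dr=0$. This reads
$$G+\frac{e^S-1-S}{S^2}\,C=0 .$$
Eliminating $C$, we get $G=-\nu Z\,h(S)\pi$, where
$$h(x)=\frac1x-\frac1{e^x-1}=\frac12+\frac d{dx}\log\frac{x/2}{\sinh(x/2)} .$$

Since $\omega_{kj}R^k_i$ is symmetric in $i$ and $j$, we have $q(R)=(2\nu)^{-1}\omega_{kj}R^k_i\,y^jy^i$. Duhamel's formula and the trace property now give
$$Z'(t)=-\mu(q(R))=-\frac1{2\nu}\,\omega_{kj}R^k_iG^{ij}=\frac12\trace\bigl(R\,h(tR)\bigr)Z(t),$$
where $\trace$ is the ordinary matrix trace. As $\trace R=0$, the solution is
$$Z(t)=\exp\Bigl(\frac12\trace\log\frac{tR/2}{\sinh(tR/2)}\Bigr).\qedhere$$
\end{proof}

\section{The Character of a Triple}\label{char}

Let $(\rho,\nabla,\gamma)$ be any triple on $X$. Put $\cD=\nabla^++\ad(Q+\gamma)$ and
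\begin{equation}\label{F}
\begin{split}
F&=q(R)+R_E+\nabla^+(Q+\gamma)+(Q+\gamma)^2\\
&=\ell+K+Q^2+[Q,\gamma].
\end{split}
\end{equation}
Then $F\in\ell+J$. By \eqref{plus} and Proposition \ref{tau},
$$\cD^2=\ad F,\qquad\cD F=0,\qquad\tau\cD=d\tau .$$
For $c_0,\dots,c_k\in\cB$, Lemma \ref{prod} allows us to define
$$\langle c_0,\dots,c_k\rangle=\int_{\Delta_k}\tau\bigl(c_0e^{-t_0F}c_1e^{-t_1F}\cdots c_ke^{-t_kF}\bigr)\,dt .$$

\begin{definition}
The \emph{character} $\chi:CC^{per}(A)\to\Omega(X)((\hbar))$ of the triple is given by
$$\chi(a_0\otimes\cdots\otimes a_k)=\langle\rho(a_0),\cD\rho(a_1),\dots,\cD\rho(a_k)\rangle .$$
\end{definition}

Since $\cD1=0$, this is defined on $A\otimes\bar A^{\otimes k}$. Since $\cD\rho(a)=D\rho(a)+[Q,\rho(a)]$ lies in $J$, it vanishes for $k>\dim X+2n$. It takes $CC^{per}(A_c)$ to forms supported over compact subsets of $M$, and it commutes with restriction to $s=0$ and $s=1$.

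\begin{proposition}\label{jlo}
$d\chi=\chi\circ(b+B)$.
\end{proposition}

\begin{proof}
Write $a_j$ for $\rho(a_j)$. From $\tau\cD=d\tau$, $\cD F=0$ and $\cD^2=\ad F$ we get
\begin{multline}\label{dchi}
d\langle a_0,\cD a_1,\dots,\cD a_k\rangle=\langle\cD a_0,\dots,\cD a_k\rangle\\
+\sum_{j=1}^k(-1)^{j-1}\langle a_0,\cD a_1,\dots,[F,a_j],\dots,\cD a_k\rangle .
\end{multline}

The bracket is graded cyclic because $\tau$ is a trace. Hence the $k+1$ terms of $\chi B(a_0\otimes\cdots\otimes a_k)$ are the brackets
$$\langle\cD a_0,\dots,\cD a_j,1,\cD a_{j+1},\dots,\cD a_k\rangle,\qquad0\le j\le k,$$
the signs in $B$ cancelling those of the rotation. Inserting $1$ after the $j$-th entry multiplies the integrand by $t_j$, and $\sum t_j=1$. So the first term of \eqref{dchi} is $\chi B(a_0\otimes\cdots\otimes a_k)$.

In the remaining terms use
$$\int_0^te^{-rF}[F,a_j]e^{-(t-r)F}dr=a_je^{-tF}-e^{-tF}a_j,$$
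together with the Leibniz rule and, for $j=k$, the trace property. Their sum becomes
\begin{multline*}
\langle a_0a_1,\cD a_2,\dots,\cD a_k\rangle+\sum_{j=1}^{k-1}(-1)^j\langle a_0,\cD a_1,\dots,\cD(a_ja_{j+1}),\dots,\cD a_k\rangle\\
+(-1)^k\langle a_ka_0,\cD a_1,\dots,\cD a_{k-1}\rangle,
\end{multline*}
which is $\chi b(a_0\otimes\cdots\otimes a_k)$.
\end{proof}

\section{The Canonical Trace and the Index Theorem}\label{index}

We compute the characters of two triples on $M$ and then join them.

\begin{proposition}\label{flat}
Let $\chi_1$ be the character of the flat triple $(\rho,\nabla,\gamma)$ of Proposition \ref{exist}. Then $\int_Me^\theta\chi_1(a)=\Tr(a)$ for every $a\in CC^{per}(A_c)$.
\end{proposition}

\begin{proof}
Consider first any flat triple on any $X$. As $K$ is central, $e^K\chi$ is obtained from $\chi$ by replacing $F$ with $\ell+Q^2+[Q,\gamma]$. In this expression a one-form occurs only in $[Q,\gamma]=-\psi^k\partial_{y^k}\gamma$, where it comes with a factor $\psi$. Each $\cD\rho(a_j)=[Q,\rho(a_j)]$ contains a factor $\psi$ and no form. Since $\tau$ sees only terms with exactly $2n$ factors $\psi$,
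\begin{equation}\label{deg}
e^K\chi(a_0\otimes\cdots\otimes a_k)\ \text{ has form degree at most }2n-k .
\end{equation}
So only the component $k=0$ contributes to $\int_Me^\theta\chi_1$. By a partition of unity we may assume that $a\in A_c$ is supported in a chart $\phi$ over $U$.

Take the flat triple on $U\times[0,1]$ given by Proposition \ref{exist}. By Proposition \ref{jlo}, $d(e^K\chi(a))=e^K\chi(1\otimes a)$, and by \eqref{deg} this has no component of degree $2n+1$. Stokes' formula shows that $e^K\chi(a)$ has the same integral over both ends. We may therefore compute with the triple $(\rho_\phi,d,L(dx))$.

For this triple $K=\omega/\nu$ and $F=\ell+L(\psi+dx)^2$, and the second summand is central. The integral $\int d\psi$ is translation invariant, so $\int d\psi\,e^{-L(\psi+dx)^2}=1$. Since $\rho_\phi(a)$ does not involve $v$, Proposition \ref{tau}(ii) gives
$$\chi(a)=\tau\bigl(\rho_\phi(a)\cdot e^{-L(\psi+dx)^2}\cdot e^{-\ell}\bigr)=\tr\rho_\phi(a)|_{y=0}=\tr\phi(a).$$
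Thus the integral equals $\int_Ue^{\omega/\nu}\tr\phi(a)$, which is \eqref{Tr}.
\end{proof}

In particular the local formulas \eqref{Tr} define a single functional on $A_c$. It is a trace, by Proposition \ref{jlo} applied to $a_0\otimes a_1$.

\begin{proposition}\label{classical}
Let $\chi_0$ be the character of the triple $(a\mapsto\tilde a,\nabla,0)$. Then $\chi_0(a)=\hat A\,\ch(\nabla)(\tilde a)$.
\end{proposition}

\begin{proof}
Here $\cD\tilde a_j=\nabla\tilde a_j$ and $F=R_E+(\ell+q(R)+Q^2)$. The elements $\tilde a_j$, $\nabla\tilde a_j$ and $R_E$ do not involve $y$, $v$ or $\psi$, while $\ell+q(R)+Q^2$ is even and scalar in $\cE$. So they commute with it, and
$$\chi_0(a)=\ch(\nabla)(\tilde a)\;\tau\bigl(e^{-\ell-q(R)-Q^2}\bigr).$$
Now apply Proposition \ref{ahat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma_sf(y,\hbar)=f(sy,s^2\hbar)$. This multiplies the part of weight $m$ by $s^m$, so it is a $\C$-algebra endomorphism of $\W$. Hence
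$$(\sigma_s\rho,\ \nabla,\ s\gamma)$$
is a triple on $M\times[0,1]$. At $s=1$ it is the triple of Proposition \ref{flat}. At $s=0$ it is the triple of Proposition \ref{classical}, because the part of weight zero of $\rho(a)$ is $\tilde a$. Let $\chi$ be its character, pull the closed form $\theta$ back to $M\times[0,1]$, and put
$$\beta(a)=\int_{M\times[0,1]}e^\theta\chi(a).$$
Proposition \ref{jlo} and Stokes' formula give
\begin{align*}
\beta\bigl((b+B)a\bigr)&=\int_{M\times[0,1]}d\bigl(e^\theta\chi(a)\bigr)
=\int_Me^\theta\chi_1(a)-\int_Me^\theta\chi_0(a)\\
&=\Tr(a)-\int_M\hat A\,e^\theta\ch(\nabla)(\tilde a).\qedhere
\end{align*}
\end{proof}

The maps $\sigma_s$ are not $\hbar$-linear, and this is why the cycles are taken over $\C$. The cochain $\beta$ has finitely many components. Each of its $\hbar$-coefficients is the integral of a polydifferential expression in finitely many $\hbar$-coefficients of the $a_j$. The theorem therefore remains true with completed tensor products, and also if compact support is required only of each coefficient separately.

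\end{document}
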